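\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A counting proof that the proportion of derangements characterizes the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poonen and Slavov proved that no coset of a proper subgroup of $S_n$ has the same proportion of derangements as $S_n$. We give a short proof based on double counting and Sylow's theorems. We also give a proof by hand of their analogue for $A_n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Derangements in cosets}

The purpose of this note is to give an elementary proof of the following result. For a nonempty subset $X$ of $S_n$, write $\delta(X)$ for the proportion of its elements that are derangements, that is, fix no point.

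\begin{theorem}[{Poonen and Slavov \cite[Theorem~1.1]{PS22}}]
\label{T:main}
Suppose that $n \ge 1$, that $G \le S_n$, and that some coset $C$ of $G$ in $S_n$ satisfies $\delta(C)=\delta(S_n)$. Then $G=C=S_n$.
\end{theorem}

Write $\delta(S_n)=D_n/n!$. The hypothesis forces the index of $G$ to divide $D_n$. We will see that $D_n/(n-1)$ is an integer prime to $n(n-2)(n-3)$, so the main task is to prove the following statement, in which derangements do not appear.

\begin{theorem}
\label{T:index}
Let $n \ge 5$, and let $F$ be an integer prime to $n(n-2)(n-3)$. Every subgroup of $S_n$ whose index divides $(n-1)F$ contains $A_n$.
\end{theorem}

The key step is to count triples and quadruples of vertices in an invariant graph, which shows that such a subgroup is transitive on unordered pairs. Sylow's theorems and two further counts then show that it contains all $3$-cycles.

\begin{remark}
The denominator of $D_n/n!$ divides $|G|$ exactly when the index of $G$ divides $D_n$. So we also recover the stronger assertion in \cite[Remark~1.2]{PS22}: for $n \ge 5$, this divisibility alone implies $G \supseteq A_n$.
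\end{remark}

\subsection{Relation to earlier work}

Poonen and Slavov used Theorem~\ref{T:main} to recognize symmetric monodromy from the size of the image of a morphism over a finite field \cite[Corollary~1.4]{PS22}. Their proof, the only earlier one that we know, treats primitive, imprimitive, and intransitive groups separately. For primitive groups it combines the order bound of Praeger and Saxl \cite{PrS80}, an irrationality measure for $e$ \cite{Oka92}, numerical checks up to $n=41$, and a Magma computation. For the other groups it analyzes carries in base~$p$. Our proof of Theorem~\ref{T:main} uses none of these ingredients, and it treats the three kinds of groups together.

We take from \cite{PS22} the reduction to a divisibility problem and the idea of considering $D_n$ modulo $n$, $n-2$, and $n-3$. That $n-1$ divides $D_n$ goes back to Euler; Miska \cite{Mis15} studies the arithmetic of the quotient. The determinant~\eqref{E:det} is classical, and the double count~\eqref{E:count} is the usual divisibility condition of design theory. Recognizing $A_n$ from an element that moves few points is an idea of Jordan (see \cite[Section~3.3]{DM96}), which Shareshian and Woodroofe \cite{SW18} combine with Sylow's theorems to find prime divisors of the indices of primitive groups. We use Jordan's theorem in their way in Section~\ref{S:alternating}, but we do not need it for Theorems~\ref{T:main} and~\ref{T:index}.

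\subsection{Structure of the paper}

Section~\ref{S:reduction} deduces Theorem~\ref{T:main} from Theorem~\ref{T:index}, which is proved in Sections~\ref{S:pairs} and~\ref{S:cycles}. Section~\ref{S:alternating} is a supplement on the analogue for $A_n$. Throughout, $G$ is a subgroup of $S_n$ of index $m$, and a \emph{tuple} (triple, quadruple) is an ordered list of \emph{distinct} elements of $\{1,\ldots,n\}$.

\section{Derangement numbers}
\label{S:reduction}

The inclusion-exclusion formula $D_n=\sum_{i=0}^n (-1)^i\, n!/i!$, read backwards, says that
\begin{equation}
\label{E:D}
(-1)^n D_n = 1-n+n(n-1)-n(n-1)(n-2)+\cdots.
\end{equation}

\begin{lemma}
\label{L:D}
For $n \ge 4$, the quotient $D_n/(n-1)$ is an integer prime to $n(n-2)(n-3)$.
\end{lemma}

\begin{proof}
The first four terms of \eqref{E:D} add up to $-(n-1)(n^2-3n+1)$, and the others are multiples of $n(n-1)(n-2)(n-3)$. Hence $D_n/(n-1)$ is an integer congruent to $\pm(n^2-3n+1)$ modulo $n(n-2)(n-3)$. Finally,
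\[
n^2-3n+1=n(n-3)+1=(n-1)(n-2)-1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, assuming Theorem~\ref{T:index}]
We may assume that $n \ge 2$. The coset $C$ contains exactly $D_n/m$ derangements, so $m \mid D_n$.

We claim that $G \supseteq A_n$. For $n \ge 5$, apply Lemma~\ref{L:D} and Theorem~\ref{T:index}. For $n=2,3$, we have $m \le D_n \le 2$. For $n=4$, we have $D_4=9$, so we need only exclude $m=3$. In that case $G$ is a Sylow $2$-subgroup, so $C$ is the union of an even coset and an odd coset of the normal Klein four-group $V$. The even derangements are the three nonidentity elements of $V$, and the odd ones are the six $4$-cycles, two in each odd coset. Thus $C$ contains $2$ or $5$ derangements, whereas $D_4/m=3$. This proves the claim.

If $G=A_n$, then exactly half of the derangements in $S_n$ are even. But if $J$ is the $n \times n$ all-ones matrix, whose eigenvalues are $n,0,\ldots,0$, then
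\begin{equation}
\label{E:det}
\sum_{\text{derangements }\sigma} \operatorname{sgn}(\sigma)=\det(J-I)=(-1)^{n-1}(n-1) \ne 0.
\end{equation}
Hence $G=S_n$, and so $C=S_n$.
\end{proof}

\section{Transitivity on unordered pairs}
\label{S:pairs}

Let $Z$ be a $G$-stable set of $j$-tuples. For $g \in S_n$, the translate $gZ$ depends only on the coset $gG$. Since $S_n$ is transitive on $j$-tuples, the $m$ translates indexed by these cosets cover every $j$-tuple equally often. Therefore
\begin{equation}
\label{E:count}
n(n-1)\cdots(n-j+1) \quad\text{divides}\quad m\,|Z|.
\end{equation}

From here to the end of Section~\ref{S:cycles}, assume that $n \ge 5$ and $m \mid (n-1)F$, where $F$ is prime to $n(n-2)(n-3)$.

\begin{lemma}
\label{L:count}
The size of a $G$-stable set of points, triples, or quadruples is divisible by $n$, $n(n-2)$, or $n(n-2)(n-3)$, respectively.
\end{lemma}

\begin{proof}
In \eqref{E:count}, replace $m$ by its multiple $(n-1)F$. For points, use that $(n-1)F$ is prime to $n$. For triples and quadruples, cancel $n-1$ from both sides and use the hypothesis on $F$.
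\end{proof}

\begin{lemma}
\label{L:pairs}
The group $G$ is transitive on unordered pairs of points.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:count}, $G$ is transitive on points. So an orbit of $G$ on unordered pairs is the edge set of a regular graph, say of degree $u \ge 1$. Its complement is regular of degree $v=n-1-u$. We must show that $v=0$.

There are $nuv$ triples $(a,b,c)$ such that $ab$ is an edge and $ac$ is a non-edge. By Lemma~\ref{L:count}, $n-2$ divides $uv$.

There are $nu\cdot(n-4)v$ quadruples $(a,b,c,d)$ such that $ab$ is an edge and $cd$ is a non-edge. Indeed, there are $nu$ choices of $(a,b)$, and among the $nv$ ordered non-edges, $2v$ involve $a$, another $2v$ involve $b$, and none involves both. By Lemma~\ref{L:count}, $n-3$ divides $(n-4)uv$, and hence divides $uv$.

Thus $(n-2)(n-3)$ divides $uv$. On the other hand, $n \ge 5$ gives
\[
uv \le \Bigl(\frac{n-1}{2}\Bigr)^2 \le (n-3)^2 < (n-2)(n-3).
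\]
So $v=0$.
\end{proof}

\section{Three-cycles}
\label{S:cycles}

Suppose that $Z$ is a nonempty $G$-stable set of triples or quadruples that is also stable under exchanging the first two entries. By Lemma~\ref{L:pairs}, the number $r$ of elements of $Z$ beginning with a given pair $(a,b)$ is independent of that pair, so
\begin{equation}
\label{E:r}
|Z|=n(n-1)r, \qquad r \ge 1.
\end{equation}

\begin{lemma}
\label{L:cycle}
The group $G$ contains a $3$-cycle.
\end{lemma}

\begin{proof}
Recall that a Sylow $p$-subgroup of $S_n$ contains a conjugate of every $p$-subgroup of $S_n$.

\medskip

{\bfseries Case 1. $3 \nmid n-1$.}

Then $3 \mid n(n-2)$, so $3 \nmid F$, so $3 \nmid m$. Thus $G$ contains a Sylow $3$-subgroup of $S_n$, and hence a $3$-cycle.

\medskip

{\bfseries Case 2. $3 \mid n-1$.}

Let $Q$ be a Sylow $2$-subgroup of $G$, and let $P \supseteq Q$ be one of $S_n$. The index $[P:Q]$ is a power of $2$ dividing $m$. Since $F$ is odd, this index divides $(n-1)/3$. But $P$ contains $\lfloor n/2 \rfloor > (n-1)/3$ disjoint transpositions. Two of them lie in the same coset of $Q$, so their product belongs to $G$.

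Hence the set $Z$ of quadruples $(a,b,c,d)$ with $(a\,b)(c\,d) \in G$ is nonempty, and \eqref{E:r} applies to it. By Lemma~\ref{L:count}, $(n-2)(n-3)$ divides $(n-1)r$. The greatest common divisor of $(n-2)(n-3)$ and $n-1$ is at most $2$, and $n \ge 7$ in the present case, so
\[
r \ge \frac{(n-2)(n-3)}{2} > n-2.
\]
Therefore two of the $r$ elements of $Z$ beginning with $(1,2)$ have the same third entry, say $(1,2,c,d)$ and $(1,2,c,d')$. The product of the corresponding elements of $G$ is the $3$-cycle $(c\,d)(c\,d')$.
\end{proof}

Now let $Z$ be the set of triples $(a,b,c)$ such that the cycle $(a\,b\,c)$ lies in $G$. It is nonempty by Lemma~\ref{L:cycle}, and $(b\,a\,c)=(a\,b\,c)^{-1}$, so \eqref{E:r} applies. By Lemma~\ref{L:count}, $n-2$ divides $(n-1)r$, and hence divides $r$. So $Z$ consists of all $n(n-1)(n-2)$ triples. Thus $G$ contains every $3$-cycle, and $G \supseteq A_n$.

Theorems~\ref{T:index} and~\ref{T:main} are now proved.

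\section{Alternating group}
\label{S:alternating}

\begin{theorem}[{Poonen and Slavov \cite[Theorem~5.1]{PS22}}]
\label{T:alternating}
Suppose that $n \ge 7$, that $G \le S_n$, and that some coset $C$ of $G$ in $S_n$ satisfies $\delta(C)=\delta(A_n)$. Then $G=A_n$.
\end{theorem}

Here we stay closer to the outline of \cite{PS22}, and we quote two classical facts.
\begin{itemize}
\item Jordan's theorem: a primitive subgroup of $S_n$ containing a $p$-cycle for a prime $p \le n-3$ contains $A_n$ \cite[Theorem~3.3E]{DM96}.
\item A transitive subgroup of $S_7$ other than $A_7$ and $S_7$ has order $7$, $21$, or $168$ if it lies in $A_7$, and order $14$ or $42$ if it does not; see \cite{BM83}.
\end{itemize}

By \eqref{E:det}, $\delta(A_n)=E_n/n!$ with $E_n=D_n-(-1)^n(n-1)$. So $C$ contains $E_n/m$ derangements, and $m \mid E_n$. Since $E_n \ne D_n$, we have $G \ne S_n$, and it suffices to show that $G \supseteq A_n$.

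\subsection{Degree at least $8$}

As in \cite[Section~5.2]{PS22}, reducing \eqref{E:D} modulo $n-s$ gives $E_n \equiv \pm E_s \pmod{n-s}$ for $0 \le s<n$. We have $(E_0,E_3,E_4,E_5)=(2,4,6,48)$. Call a prime $p \le n$ \emph{good} if $p \nmid m$; then $G$ contains a conjugate of every $p$-subgroup of $S_n$. The congruences show that $\gcd(m,n) \le 2$, and that every prime $p \ge 5$ dividing $(n-3)(n-4)(n-5)$ is good.

By \eqref{E:count}, each orbit of $G$ on points has size $n$ or $n/2$. So if $G$ is not primitive, it preserves a partition into $l \ge 2$ blocks of a common size $k \ge 2$. In that situation every $p$-cycle in $G$, for $p$ prime, is supported in one block, since if it moved a block it would move at least $pk$ points. For good $p$, there are $\lfloor n/p \rfloor$ disjoint $p$-cycles in $G$, so $\lfloor n/p \rfloor=l\lfloor k/p \rfloor$. Hence
\begin{equation}
\label{E:blocks}
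l \text{ divides the remainder of $n$ modulo $p$, for every good $p$.}
\end{equation}
In each case below we find a good prime $p \le n-3$ and rule out such a partition. Jordan's theorem then gives $G \supseteq A_n$.

\medskip

{\bfseries Case 1. $6 \nmid n$.}

There is an $s \in \{3,4\}$ prime to $n$ such that $n-s$ has a prime factor $p \ge 5$. Indeed, if $n$ is even, take $s=3$. If $n$ is odd, take $s=4$ unless $n-4$ is a power of $3$. In that event take $s=3$, noting that $n-3$ exceeds $4$ and is divisible by neither $3$ nor $8$. The prime $p$ is good, and \eqref{E:blocks} would give $l \mid \gcd(n,s)=1$.

\medskip

{\bfseries Case 2. $6 \mid n$.}

Then $3$ is good. Suppose that there is a partition as above. If $n-3$ has a prime factor $p \ge 5$, then $l=3$ by \eqref{E:blocks}. So $n!$ and $(k!)^3\,3!$, the order of the stabilizer of the partition, have the same $3$-adic valuation:
\[
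k+\nu_3(k!)=3\nu_3(k!)+1.
\]
This makes $k$ odd, although $n=3k$ is even.

Otherwise $n-3$ is a power of $3$, so $G$ contains a $3$-cycle and a disjoint $(n-3)$-cycle. The block supporting the first is preserved by the second, so $k=3$. But $n-5$ has a prime factor $p \ge 5$, which is good, and a $p$-cycle does not fit in a block of size $3$.

\subsection{Degree $7$}

Suppose that $G \not\supseteq A_7$. Since $E_7=1860$, the index $m$ divides $\gcd(1860,7!)=60$. So $84$ divides $|G|$. In particular $G$ contains a $7$-cycle, so it is transitive, and hence primitive. By the list above, $|G|=168$ and $G \subset A_7$. Thus $C$ contains $1860/30=62$ derangements.

Inverting $C$ if necessary, write $C=gG$. The group $H=G \cap gGg^{-1}$ has order at least $168^2/|A_7|>11$. If $3 \nmid |H|$, then $H$ is a transitive subgroup of $A_7$ of order $14$, $28$, or $56$, contrary to the list. So $H$ contains an element $t$ of order $3$, and $tCt^{-1}=C$. By Jordan's theorem $t$ is not a $3$-cycle, so it has a unique fixed point, and therefore commutes with no derangement. Conjugation by $t$ thus splits the $62$ derangements in $C$ into orbits of size $3$. This contradiction proves Theorem~\ref{T:alternating}.

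\end{document}
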